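\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{cproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\dist}{\mathsf{dist}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\PFD}{\textsc{Parallel Flip Distance}}

\title{Computing the parallel flip distance is NP-complete,\\ even on convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

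\begin{document}
\maketitle

\begin{abstract}
A flip in a triangulation replaces one diagonal of a convex quadrilateral with the other. A parallel flip performs any number of flips at once, provided that no two of them involve the same triangle. Da Fonseca, Feschet, and Gerard [CG:SHOP 2026] asked whether minimizing the number of parallel flips between two triangulations is \NP-hard, for general point sets and for points in convex position. We answer both questions by proving that the problem is \NP-complete on convex polygons. Equivalently, computing the parallel rotation distance between two binary trees is \NP-hard.

We also classify the problem with respect to the number $k$ of parallel flips. On simple polygons with $n$ vertices it can be solved in time $2^{2^{\Ocal(k)}}\cdot n$, and the doubly exponential dependence is necessary unless all of \NP{} can be solved in time $2^{n^{o(1)}}$. On general point sets it is \NP-complete for every sufficiently large constant $k$, so it has no polynomial-time approximation scheme unless $\mathsf{P}=\NP$. Finally, we disprove the happy edge conjecture for parallel flips with a set of $16$ points.
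\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{triangulation} of a finite set $V$ of points in the plane is a maximal set of non-crossing segments, called \emph{edges}, with endpoints in $V$. Triangulations of a simple polygon are defined likewise, using only segments contained in the polygon. If the two triangles incident with an edge form a convex quadrilateral, then the edge can be \emph{flipped}, that is, replaced with the other diagonal of the quadrilateral. A \emph{parallel flip}, or \emph{round}, flips a set of such edges of which no two belong to a common triangle. The \emph{parallel flip distance} $\dist(T,T')$ is the least number of rounds that transform a triangulation $T$ into a triangulation $T'$.

Convex polygons are a special case of independent interest. Their triangulations correspond to binary trees, and flips correspond to rotations~\cite{STT88}. In this language, a round rotates a set of pairwise disjoint edges of the tree, and $\dist$ measures the parallel time needed to restructure one binary search tree into another.

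\paragraph{Related work on flip distances.}
The complexity of minimizing the number of \emph{single} flips is by now known. The problem is \NP-complete on point sets, as shown by Lubiw and Pathak~\cite{LP15} and by Pilz~\cite{Pil14}, and on simple polygons~\cite{AMP15}. Dorfer~\cite{Dor26} recently proved that it is \NP-complete on convex polygons. It is fixed-parameter tractable (\FPT) in the number $k$ of flips~\cite{KSX17}, with running times $\Ocal^*(16^k)$ on point sets~\cite{ADK26} and $\Ocal^*(3.82^k)$ on convex polygons~\cite{LX25}.

Parallel flips were introduced by Hurtado, Noy, and Urrutia~\cite{HNU98}, and theoretical work on them has concentrated on worst-case bounds. Galtier et al.~\cite{GHNPU03} proved that $\Ocal(n)$ rounds suffice on every set of $n$ points, and that $\Ocal(\log n)$ rounds suffice in convex position. Logarithmic bounds also hold for combinatorial triangulations~\cite{BCGMW07}; see~\cite{DP18} for surfaces. The optimization problem was the subject of the 2026 CG:SHOP Challenge~\cite{CGSHOP26}, whose task was to find a \emph{central} triangulation, minimizing the sum of the parallel flip distances to several given ones. The two best teams relied on SAT solvers and heuristics~\cite{FFG26,BM26}. The winners, da Fonseca, Feschet, and Gerard~\cite[Section~5]{FFG26}, asked whether computing the parallel flip distance is \NP-hard, both in general and in convex position.

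\paragraph{Our results.}
We consider the following problem.

\begin{center}
\fbox{\begin{minipage}{.92\textwidth}
\PFD\\[2pt]
\begin{tabular}{@{}lp{.8\textwidth}@{}}
\textbf{Instance:} & Two triangulations $T,T'$ of a point set or of a simple polygon, with $n$ vertices, and a positive integer $k$.\\
\textbf{Question:} & Is $\dist(T,T')\le k$?
\end{tabular}
\end{minipage}}
\end{center}

Hardness for single flips does not carry over to this problem. There, the costs of independent gadgets add up. Here all gadgets work at the same time, and on a convex polygon the optimum takes only $\Ocal(\log n)$ values. Our main result settles the question of~\cite{FFG26} in both of its forms.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
\PFD{} is \NP-complete on convex polygons.
\end{restatable}

For two input triangulations, the optimum of the central triangulation problem is their distance. Hence that problem is \NP-hard as well, already for two triangulations of a convex polygon.

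We then study the parameter $k$. On simple polygons we give an algorithm running in time $2^{2^{\Ocal(k)}}\cdot n$ (cf.\ Theorem~\ref{thm:fpt}), and our reduction shows that a doubly exponential dependence is probably unavoidable (cf.\ Corollary~\ref{cor:lower}). General point sets behave differently: by placing the same gadgets in the plane, we prove that the problem is \NP-complete for a \emph{constant} number of rounds (cf.\ Theorem~\ref{thm:points}). Thus, unless $\mathsf{P}=\NP$, the \FPT{} algorithms for single flips on point sets have no parallel counterpart.

Finally, an edge is \emph{happy} if it belongs to both $T$ and $T'$. Whether some shortest sequence of rounds always keeps all happy edges is stated as open in~\cite{CGSHOP26}. It is conjectured to be true in~\cite{FFG26}, where the conjecture is used to speed up the solver. We show that it is false (cf.\ Theorem~\ref{thm:happy}).

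\paragraph{Organization.}
Section~\ref{sec:prelim} collects notation and basic tools. Section~\ref{sec:overview} explains the reduction informally, and Section~\ref{sec:reduction} proves Theorem~\ref{thm:main}. The algorithm is in Section~\ref{sec:fpt}, and the results on general point sets are in Section~\ref{sec:points}. Section~\ref{sec:further} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Sequences of rounds.}
Throughout, no three vertices are collinear. We allow empty rounds, so $\dist(T,T')\le k$ if and only if there is a sequence $T=T_0,T_1,\dots,T_k=T'$ in which \emph{round $t$} transforms $T_{t-1}$ into $T_t$. We call $T_t$ the triangulation at \emph{time} $t$. The reverse of a round is a round, and \emph{backward round $t$} is the one that transforms $T_{k-t+1}$ into $T_{k-t}$. Two triangles \emph{overlap} if their interiors intersect. We use the diameter bound in the following form.

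\begin{proposition}[Galtier et al.~\cite{GHNPU03}; see also~\cite{DP18}]\label{prop:diam}
There is an integer $\gamma\ge1$ such that any two triangulations of a convex polygon with at most $2^j$ vertices are at parallel flip distance at most $\gamma j$.
\end{proposition}

\paragraph{Counting edges.}
Let $K$ be a convex polygon that lies in the triangulated region and has no vertex in its interior. Let $X$ and $Y$ be disjoint closed arcs of its boundary, possibly single points. An \emph{$(X,Y)$-edge} is an edge that meets $X$, $Y$, and the interior of $K$. The $(X,Y)$-edges of a triangulation do not cross, so they are linearly ordered from one end of the arcs to the other. The next lemma is~\cite[Theorem~1]{FFG26} in the case of a segment, and we need its extension to arcs.

\begin{lemma}\label{lem:halving}
Consider either the $(X,Y)$-edges of a triangulation, or its edges that cross a fixed segment joining two vertices within the triangulated region. A round flips no two consecutive such edges. Consequently, if there are at least $2^j$ such edges, then there is at least one such edge after $j$ rounds.
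\end{lemma}

\begin{proof}
Consecutive edges along a segment share a triangle. For arcs, the edges meeting the interior of $K$ cut $K$ along non-crossing chords into pieces, each contained in one triangle. A chord that separates two $(X,Y)$-edges itself joins $X$ to $Y$. Hence consecutive $(X,Y)$-edges bound a common piece, and they share a triangle too. In both cases, at least $\lfloor \chi/2\rfloor$ out of $\chi$ edges survive a round.
\end{proof}

\paragraph{Fans.}
Let $w,v_0,\dots,v_\ell$ be in convex position, in this cyclic order. The \emph{fan} with \emph{apex} $w$ over the path $v_0\dots v_\ell$ is the sequence of the $\ell$ triangles $wv_{i-1}v_i$. To \emph{merge} two consecutive triangles of a fan is to flip their common edge, which shortens the fan by one triangle. To \emph{halve} a fan is to merge, in one round, its first triangle with the second, the third with the fourth, and so on, leaving the last one alone if $\ell$ is odd. If $\ell\le 2^j$, then $j$ halvings reduce the fan to the triangle $wv_0v_\ell$.

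For $0\le i<j$, an \emph{$(i,j)$-path} is a path in convex position whose vertices are indexed as
\[
v_0,\ v_{2^i},\ v_{2^i+1},\ v_{2^i+2},\ \dots,\ v_{2^j}.
\]
In particular, a $(0,j)$-path is just a path with $2^j$ edges. The \emph{balanced triangulation} of the convex hull of an $(i,j)$-path consists of all segments $v_{a2^t}v_{(a+1)2^t}$, with integers $a,t\ge0$, whose endpoints both exist. To \emph{collapse} a fan over an $(i,j)$-path, we halve $i$ times the fan without its first triangle, and then we halve $j-i$ times the whole fan.

\begin{observation}\label{obs:collapse}
Collapsing a fan with apex $w$ over an $(i,j)$-path takes $j$ rounds, and it produces the triangle $wv_0v_{2^j}$ together with the balanced triangulation of the path. The first triangle $wv_0v_{2^i}$ is not needed until $i$ of these rounds have been completed.
\end{observation}

\section{Overview of the main ideas of the reduction}\label{sec:overview}

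By Lemma~\ref{lem:halving}, a fan with almost $2^k$ triangles can be removed in $k$ rounds only if almost all of its triangles are merged in the first round. A large fan therefore imposes a constraint on the first round. A large fan in $T'$ imposes, in the same way, a constraint on the last round. We call these fans \emph{hubs}. Some edges of a hub, called \emph{links}, are shared with other gadgets. Flipping links splits the fan into blocks, and every block of odd length wastes a triangle. By choosing the parities, we make a hub act as a clause or as a variable (cf.\ Lemma~\ref{lem:hub}).

The hubs of $T$ cannot cross each other, and neither can those of $T'$, so each family alone is tree-like. Together, however, they can encode a planar formula. We thus need a gadget that carries one bit from the first round to the last. This is the \emph{site}. It has a bundle of edges in $T$ and a bundle of edges in $T'$, and the former must disappear before the latter can start to appear. The first edge of each bundle is a link. The site has exactly one round to spare. It loses a round if its link in $T$ is not flipped in the first round, and it loses a round if its link in $T'$ is not created in the last round (cf.\ Lemma~\ref{lem:site}).

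The remaining difficulty is that the hubs of $T$ cross those of $T'$ in an uncontrolled way. We arrange that, after a short opening phase, every gadget is sealed off by a single edge, its \emph{lid}, behind which it continues to work (cf.\ Lemma~\ref{lem:opening}). The same happens at the end, in reverse. The size of the polygon outside the lids does not depend on $k$. We may therefore choose $k$ large enough for Proposition~\ref{prop:diam} to retriangulate this polygon between the two phases. A logarithmic $k$ suffices, so the gadgets, which have size $\Ocal(2^k)$, are polynomial.

\section{Formal description of the reduction}\label{sec:reduction}

We introduce an intermediate problem in Section~\ref{sec:systems} and the gadgets in Section~\ref{sec:gadgets}. Sections~\ref{sec:sound} and~\ref{sec:complete} analyze them for any suitable placement in the plane, so that we can reuse them later. Section~\ref{sec:wrap} places them in convex position.

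\subsection{Hub systems}\label{sec:systems}

\begin{definition}[hub system]
A \emph{hub system} consists of a finite set of \emph{sites} and two partitions $\Acal$ and $\Bcal$ of this set. The parts are called \emph{hubs}, and the sites of a hub are its \emph{members}. The members of each hub are linearly ordered and divided into non-empty intervals, called \emph{groups}. A \emph{timing} declares each site \emph{early} or \emph{late}. It is \emph{valid} if every hub in $\Acal$ has a group consisting of late sites, and every hub in $\Bcal$ has a group consisting of early sites.
\end{definition}

A hub system is \emph{non-crossing} if its sites are $1,\dots,m$, members are ordered increasingly, and there are no $i_1<i_2<i_3<i_4$ with $i_1,i_3$ in one hub and $i_2,i_4$ in another hub of the same partition.

\begin{lemma}\label{lem:systems}
It is \NP-hard to decide whether a non-crossing hub system has a valid timing.
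\end{lemma}

\begin{proof}
De Berg and Khosravi~\cite{dBK12} proved that satisfiability is \NP-complete for formulas of the following kind. Every clause has at most three literals, all positive or all negative. The formula comes with a plane drawing in which the variables are disjoint intervals of the horizontal axis, the positive clauses lie above the axis, the negative ones lie below it, and each occurrence is a vertical segment. By repeatedly satisfying pure literals, we may assume that every variable occurs with both signs.

We list the sites variable by variable, from left to right. For a variable $x$ we list first a set $\mathsf{Pos}(x)$ with one site per positive occurrence, then a site $z_x$, and then a set $\mathsf{Neg}(x)$ with one site per negative occurrence. Within each set, we follow the left-to-right order of the vertical segments. The hubs are as follows.
\begin{itemize}
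\item Each positive clause gives a hub in $\Acal$, and each negative clause gives a hub in $\Bcal$. The members are the occurrences in the clause, and the groups are singletons.
\item Each variable $x$ gives a hub in $\Acal$ with groups $\{z_x\},\mathsf{Neg}(x)$, and a hub in $\Bcal$ with groups $\mathsf{Pos}(x),\{z_x\}$.
\end{itemize}
The system is non-crossing, because the drawing is plane and the hubs of variables are intervals.

Suppose that we have a satisfying assignment. If $x$ is true, make $z_x$ early and all occurrences of $x$ late, and if $x$ is false, do the opposite. This timing is valid. Conversely, given a valid timing, set $x$ to true if and only if $z_x$ is early. A positive clause has a late member in some $\mathsf{Pos}(x)$, and the hub of $x$ in $\Bcal$ then forces $z_x$ to be early. A negative clause has an early member in some $\mathsf{Neg}(x)$, and the hub of $x$ in $\Acal$ then forces $z_x$ to be late. So all clauses are satisfied.
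\end{proof}

\subsection{Description of the gadgets}\label{sec:gadgets}

Fix a hub system and an integer $h$ such that every hub has at most $2^h/4$ members. Let
\begin{equation}\label{eq:param}
r=h+\gamma(h+1),\qquad k>2r+2,\qquad b=k-r-2,
\end{equation}
where the value of $k$ will be chosen later. Note that $b>r$.

For each site we create a \emph{site path}. Seven of its vertices are named $u,N,q,E,S,W,v$, in this order, with $u$ and $v$ being its ends. We write $[x,y]$ for the subpath from $x$ to $y$. The lengths are as follows.
\[
\begin{array}{c|cccccc}
\text{subpath} & [u,N] & [N,q] & [q,E] & [E,S] & [S,W] & [W,v]\\ \hline
\text{number of edges} & 2^r-2 & 1 & 2^b-2^r & 2^r & 2^b & 2^r-2
\end{array}
\]
Thus $[N,E]$ is an $(r,b)$-path, $[E,S]$ is a $(0,r)$-path, and $[S,W]$ is a $(0,b)$-path. The \emph{chamber} of the site is the convex hull of $[N,W]$, and its \emph{lid} is the segment $NW$.

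For each hub $H$, with $d$ members and $p$ groups, we create a \emph{hub path}. It consists of vertices
\[
y_{2^h},\ y_{2^h+1},\ \dots,\ y_{2^k},\ c,\ y_0,
\]
followed by $2^h-4d$ \emph{padding} vertices. We call $c$ the \emph{apex} of $H$. The \emph{chamber} of $H$ is the convex hull of $c$ and the vertices $y_i$, and its \emph{lid} is $y_0y_{2^h}$. We also create one \emph{spare} vertex for each pair of consecutive members of $H$ that lie in the same group, hence $d-p$ in total.

\begin{definition}[layout]\label{def:layout}
A \emph{layout} is a point set $V$ that contains all these vertices and satisfies the following conditions.
\begin{enumerate}
\item[(L1)] For each hub $H$ there is a convex polygon $P_H$ whose corners are, in cyclic order, the hub path and then the site paths of the members in their order, with the spare vertices between the corresponding site paths. Each site path may appear in either direction. No other point of $V$ lies in $P_H$.
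\item[(L2)] The polygons of two hubs in the same partition are disjoint. The chamber of a hub is disjoint from the polygons of all other hubs.
\item[(L3)] Consider a site, and let $c$ and $c'$ be the apices of its hubs in $\Acal$ and $\Bcal$, respectively. There is a convex polygon $K$, with corners in $V$ and no point of $V$ in its interior, whose boundary contains the site path. The segments $Sc$ and $qc'$ meet $K$ in chords $S\hat c$ and $q\hat c'$ through its interior, and the distinct points $u,\dots,v,\hat c',\hat c$ appear in this cyclic order on the boundary of $K$.
\end{enumerate}
\end{definition}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1]
\begin{scope}
\filldraw[fill=black!15] (110:2) arc (110:30:2) -- cycle;
\filldraw[fill=black!15] (-40:2) arc (-40:-110:2) -- cycle;
\draw (150:2) arc (150:-150:2);
\draw[dotted] (150:2) arc (150:210:2);
\foreach \a in {150,140,130,120,110} \draw[blue] (-40:2)--(\a:2);
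\foreach \a in {30,16,2,-12,-26} \draw (110:2)--(\a:2);
\draw (150:2)--(170:2)--(-110:2);
\draw[red,very thick] (170:2)--(-40:2);
\foreach \a/\l in {150/u,110/N,95/q,30/E,-40/S,-110/W,-150/v,190/c',170/c}
 {\fill (\a:2) circle (1.4pt); \node at (\a:2.28) {$\l$};}
\node at (0,-2.6) {$T$};
\end{scope}
\begin{scope}[xshift=6.2cm]
\filldraw[fill=black!15] (30:2) arc (30:-40:2) -- cycle;
\draw (150:2) arc (150:-150:2);
\draw[dotted] (150:2) arc (150:210:2);
\foreach \a in {-110,-120,-130,-140,-150} \draw[blue] (95:2)--(\a:2);
\foreach \a in {82,69,56,43,30} \draw (-110:2)--(\a:2);
\foreach \a in {-54,-68,-82,-96} \draw (30:2)--(\a:2);
\draw (110:2)--(190:2)--(-150:2);
\draw[red,very thick] (190:2)--(95:2);
\foreach \a/\l in {150/u,110/N,95/q,30/E,-40/S,-110/W,-150/v,190/c',170/c}
 {\fill (\a:2) circle (1.4pt); \node at (\a:2.28) {$\l$};}
\node at (0,-2.6) {$T'$};
\end{scope}
\end{tikzpicture}
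\caption{A site in $T$ and in $T'$, not to scale. Links are red, outer fans are blue, and the shaded regions carry balanced triangulations.}\label{fig:site}
\end{figure}

Given a layout, we prescribe a triangulation of each $P_H$; see Figure~\ref{fig:site}. The \emph{port} of a member of $H$ is the triple $(u,S,W)$ if $H\in\Acal$, and the triple $(v,q,N)$ if $H\in\Bcal$. We join $c$ to all other vertices of the hub path, to the spare vertices, and to the vertices of all ports. This gives the \emph{hub fan}. Its \emph{head} is the part from $y_0$ to $y_{2^h}$, and its \emph{tail} is the rest. The edge from $c$ to the middle vertex of a port is the \emph{link} of that member. For each member we then add the following.
\begin{itemize}
\item If $H\in\Acal$: the \emph{outer fan} with apex $S$ over $[u,N]$, the fan with apex $N$ over $[E,S]$, and the balanced triangulations of $[N,E]$ and $[S,W]$.
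\item If $H\in\Bcal$: the \emph{outer fan} with apex $q$ over $[W,v]$, the fan with apex $W$ over $[q,E]$, the fan with apex $E$ over $[S,W]$, and the balanced triangulation of $[E,S]$.
\end{itemize}
These triangulate the polygons $[u,S]$ and $[S,W]$ in the first case, and $[q,v]$ in the second. The rest of $P_H$ is triangulated arbitrarily. Finally, the \emph{collapsed} triangulation of the chamber of $H$ consists of the triangle $cy_0y_{2^k}$ and the balanced triangulation of the $(h,k)$-path $y_0,y_{2^h},\dots,y_{2^k}$.

A pair $(T,T')$ of triangulations of $V$ is \emph{admissible} if $T$ contains the prescribed triangulation of $P_H$ for all $H\in\Acal$ and the collapsed chamber of all $H\in\Bcal$, and $T'$ does so with $\Acal$ and $\Bcal$ exchanged. Admissible pairs exist by (L1) and (L2). In the next two subsections we fix one.

We record the arithmetic behind the hub fan. Its head has
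\[
(2^h-4d)+3d+(d-p)+1=2^h-p+1
\]
triangles, and the whole fan has $2^k-p+1$. For a set $L$ of members, delete the two triangles at the link of each member in $L$. The maximal sequences of consecutive triangles that remain are the \emph{$L$-blocks}.

\begin{lemma}\label{lem:parity}
If $L$ meets every group, then exactly $p+1$ of the $L$-blocks have odd length. Otherwise at most $p-1$ do. This holds both for the hub fan and for its head.
\end{lemma}

\begin{proof}
Deleting the triangles at all links leaves $d+1$ runs of triangles in the head. The first has length $2^h-4d+1$ and the last has length $1$. A run between two members has length $2$ if they are in the same group, and length $1$ otherwise. The tail has even length, so adding it to the last run changes no parity. There are thus $p+1$ odd runs, located before, between, and after the groups. An $L$-block is odd exactly when it contains an odd number of them. If $L$ meets every group, they lie in distinct blocks. If not, two of them lie in the same block.
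\end{proof}

\subsection{From a sequence of rounds to a valid timing}\label{sec:sound}

Let $T=T_0,\dots,T_k=T'$ be any sequence of $k$ rounds.

\begin{lemma}\label{lem:hub}
Every hub in $\Acal$ has a group none of whose links is flipped in round $1$. Every hub in $\Bcal$ has a group none of whose links is flipped in backward round $1$.
\end{lemma}

\begin{proof}
The two statements have the same proof, so let $H\in\Acal$. Let $L$ be the set of members whose links are flipped in round $1$, and suppose that $L$ meets every group. The hub fan has $2^k-p$ inner edges. Those flipped in round $1$ pair up triangles of the fan, and each odd $L$-block contains an unpaired triangle. By Lemma~\ref{lem:parity}, the number of flipped inner edges is at most
\[
\tfrac12\big((2^k-p+1)-(p+1)\big)=2^{k-1}-p.
\]
So at least $2^{k-1}$ inner edges belong to $T_1$. Apply Lemma~\ref{lem:halving} to $P_H$, with $X=\{c\}$ and with $Y$ the minimal arc that avoids $c$ and contains the other ends of the inner edges. It shows that $T_k$ has an $(X,Y)$-edge. This edge crosses $y_0y_{2^k}\in T'$, a contradiction.
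\end{proof}

\begin{lemma}\label{lem:site}
For every site, the link $Sc$ is flipped in round $1$, or the link $qc'$ is flipped in backward round $1$.
\end{lemma}

\begin{proof}
Suppose that neither holds, and let $K$ be as in (L3). Write $x^+$ for the successor of $x$ on the site path. Following the cyclic order in (L3), define four disjoint arcs on the boundary of $K$:
\[
X\text{ from }\hat c\text{ to }N,\qquad Y'\text{ from }q\text{ to }E,\qquad Y\text{ from }E^+\text{ to }S,\qquad X'\text{ from }S^+\text{ to }\hat c'.
\]
The arcs $Y$ and $Y'$ consist of edges of both $T$ and $T'$. Near these arcs, $K$ coincides with the polygons of both hubs of the site. So the following two lists can be read off from the prescribed triangulations.

The $(X,Y)$-edges of $T$ are the link $Sc$, the $2^r-1$ edges from $S$ to $[u,N]$, and the $2^r-1$ edges from $N$ to the inner vertices of $[E,S]$. There are $2^{r+1}-1$ of them, and the link is the first. By Lemma~\ref{lem:halving}, round $1$ flips at most half of the other $2^{r+1}-2$. Hence $T_1$ has at least $2^r$ $(X,Y)$-edges, and $T_{r+1}$ has at least one.

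The $(X',Y')$-edges of $T'$ are the link $qc'$, the $2^r-1$ edges from $q$ to $[W,v]$, the $2^b-2^r$ edges from $W$ to $[q^+,E]$, and the $2^b-1$ edges from $E$ to the inner vertices of $[S,W]$. There are $2^{b+1}-1$ of them, and again the link is the first. Arguing backwards, $T_{k-1}$ has at least $2^b$ $(X',Y')$-edges, and $T_{k-1-b}$ has at least one.

By~\eqref{eq:param} we have $k-1-b=r+1$. Since the four arcs alternate, $T_{r+1}$ contains two crossing edges, which is impossible.
\end{proof}

\begin{corollary}\label{cor:sound}
If $\dist(T,T')\le k$, then the hub system has a valid timing.
\end{corollary}

\begin{proof}
Declare a site early if and only if its link $Sc$ is flipped in round $1$. For a hub in $\Acal$, the group given by Lemma~\ref{lem:hub} consists of late sites. For a hub in $\Bcal$, it consists of early sites by Lemma~\ref{lem:site}.
\end{proof}

\subsection{From a valid timing to a sequence of rounds}\label{sec:complete}

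We first show how to create the lids. The \emph{workspace} of a hub $H$ is the union of its head and the outer fans of its members in $P_H$. It overlaps the chamber of $H$ in the triangle $cy_0y_{2^h}$. It overlaps the chamber of a member in the triangle $NSW$ if $H\in\Acal$, and in the triangle $NqW$ if $H\in\Bcal$. We call these the \emph{entrances} of the chambers. The lid of a chamber is a side of its entrance.

\begin{lemma}\label{lem:opening}
Let $L$ be a set of members of $H$ that is disjoint from some group. Starting from the prescribed triangulation of $P_H$, there are $r+1$ rounds inside the workspace that deliver the entrance of $H$ by the end of round $h$, the entrances of the members in $L$ by the end of round $r$, and those of the other members by the end of round $r+1$. No entrance is touched after the stated round.
\end{lemma}

\begin{proof}
We treat $H\in\Acal$. For $H\in\Bcal$, replace $u,S,W,N$ with $v,q,N,W$.

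In round $1$, flip the links of $L$ and halve every $L$-block of the head. By Lemma~\ref{lem:parity}, at most $p-1$ triangles are left unmerged, so the head now has at most
\[
\tfrac12\big((2^h-p+1)+(p-1)\big)=2^{h-1}
\]
triangles. Another $h-1$ halvings reduce it to $cy_0y_{2^h}$.

For a member in $L$, we also halve its outer fan in round $1$. Flipping the link creates the triangle $uSW$. Together with the halved outer fan, this triangle forms a fan with apex $S$ and $2^{r-1}$ triangles, separated from $c$ by the edge $uW$. Another $r-1$ halvings reduce this fan to $NSW$.

It remains to handle the members outside $L$. Let $R$ be the convex polygon spanned by the vertices of the original head, except for $c$ and the vertices $S$ of the members in $L$. Its sides are the lid of $H$, the edges $uW$ of the members in $L$, and sides of the original head. All of them are present after round $h$, and none of the later flips described so far involves a triangle in $R$. The polygon $R$ has at most $2^{h+1}$ corners, and for each member outside $L$ the vertices $u,S,W$ are consecutive on it. By Proposition~\ref{prop:diam}, the $\gamma(h+1)$ rounds $h+1,\dots,r$ suffice to retriangulate $R$ so that it contains all these triangles $uSW$. During rounds $1,\dots,r$ we also reduce the outer fan of each such member to the triangle $SuN$. In round $r+1$ we merge $SuN$ with $uSW$, which gives $NSW$.
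\end{proof}

The \emph{exterior} is the part of the convex hull of $V$ outside all chambers.

\begin{lemma}\label{lem:complete}
Suppose that there is a valid timing. Then there are triangulations $U$ and $U'$ of the exterior with the following properties.
\begin{itemize}
\item $U$ agrees with $T$ outside the polygons $P_H$ with $H\in\Acal$, and $U'$ agrees with $T'$ outside the polygons $P_H$ with $H\in\Bcal$.
\item If $k-2r-2$ rounds within the exterior transform $U$ into $U'$, then $\dist(T,T')\le k$.
\end{itemize}
\end{lemma}

\begin{proof}
In rounds $1,\dots,r+1$, apply Lemma~\ref{lem:opening} to every $H\in\Acal$, with $L$ the set of its early members. In backward rounds $1,\dots,r+1$, apply it to every $H\in\Bcal$, with $L$ the set of its late members. In each case $L$ avoids a group, as the timing is valid. This determines triangulations $U$ and $U'$ of the exterior at times $r+1$ and $k-r-1$, which have the first property. The $k-2r-2$ rounds in between are available to transform $U$ into $U'$.

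We now describe the flips inside the chambers. They never flip a lid, and they use an entrance only after it has been delivered, in the relevant direction of time. By (L2), they do not interfere with the flips above or with each other.

For $H\in\Acal$, collapse the fan with apex $c$ over $y_0,y_{2^h},\dots,y_{2^k}$ in rounds $1,\dots,k$. This fan consists of the entrance and the tail, and the entrance is ready after $h$ rounds, as Observation~\ref{obs:collapse} requires. We obtain the collapsed chamber, which is what $T'$ contains. For $H\in\Bcal$, do the same backwards.

Now consider a site. Let $\delta=0$ if it is early and $\delta=1$ if it is late, and let $\delta'=1-\delta$. In rounds $1,\dots,r$, collapse the fan with apex $N$ over $[E,S]$. At time $r+\delta$ the entrance $NSW$ is ready. The chamber then consists of the triangles $NSW$ and $NES$ and of the balanced triangulations of $[N,E]$, $[E,S]$, and $[S,W]$.

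In backward rounds $\delta'+1,\dots,\delta'+b$, collapse the fan with apex $E$ over $[S,W]$ and the fan with apex $W$ over the $(r,b)$-path $[N,E]$. The first triangle of the latter is the entrance $NqW$. It is ready after $r+\delta'$ backward rounds, again as Observation~\ref{obs:collapse} requires. Hence at time
\[
k-b-\delta'=r+\delta+1
\]
the chamber consists of the triangles $NEW$ and $ESW$ and of the same three balanced triangulations. Flipping $NS$ into $EW$ in round $r+\delta+1$ joins the forward part to the backward part.
\end{proof}

\subsection{Wrapping up the reduction}\label{sec:wrap}

It only remains to put the gadgets in convex position.

\maintheorem*

\begin{proof}
By Proposition~\ref{prop:diam}, a shortest sequence has polynomial size, so the problem is in \NP. For hardness we reduce from the problem of Lemma~\ref{lem:systems}. Given a non-crossing hub system with $m$ sites, set
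\[
h=\lceil\log_2(4m)\rceil\qquad\text{and}\qquad k=2r+2+\gamma(h+r),
\]
with $r$ as in~\eqref{eq:param}. Then $k=\Ocal(\log m)$, and the gadgets have $\Ocal(m2^k)=m^{\Ocal(1)}$ vertices in total.

We place the vertices at consecutive integer points of a parabola, in $m$ stretches. The $i$-th stretch contains the hub paths of the hubs whose first member is $i$, then the site path of $i$, and then the spare vertices that follow $i$ in its two hubs. Condition (L1) is immediate. The corners of $P_H$ lie in the stretches of the members of $H$, and the system is non-crossing, so the polygons of one partition are disjoint. The chamber of a hub is spanned by consecutive points that belong to no other hub. This gives (L2). For (L3), let $K$ be the whole polygon, so that $\hat c=c$ and $\hat c'=c'$. One of the two directions of the site path gives the required cyclic order, and we choose that one.

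Let $(T,T')$ be an admissible pair. If $\dist(T,T')\le k$, there is a valid timing by Corollary~\ref{cor:sound}. Conversely, suppose that there is a valid timing. The exterior is a convex polygon. It has fewer than $2^{r+1}$ corners per site, and at most $2^h$ corners for each of the at most $2m$ hubs, including spare vertices. This makes at most $m2^{r+2}\le2^{h+r}$ corners. By Proposition~\ref{prop:diam}, any two triangulations of the exterior are within $\gamma(h+r)=k-2r-2$ rounds of each other. Lemma~\ref{lem:complete} gives $\dist(T,T')\le k$.
\end{proof}

The reduction has polynomial size and $k=\Ocal(\log m)$, so $2^{2^{o(k)}}=2^{m^{o(1)}}$. This has the following consequence.

\begin{corollary}\label{cor:lower}
If \PFD{} on convex polygons can be solved in time $2^{2^{o(k)}}\cdot n^{\Ocal(1)}$, then every problem in \NP{} can be solved in time $2^{s^{o(1)}}$ on inputs of size $s$.
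\end{corollary}

\section{An \FPT{} algorithm on simple polygons}\label{sec:fpt}

In this section we match Corollary~\ref{cor:lower}. We first confine a short sequence to balls of bounded radius in a tree, by bounding how much one step distorts distances in that tree. Cunha, Sau, Souza, and Valencia-Pabon~\cite{CSSV25} use this technique for rotations in elimination trees, where the distortion is additive. Here it is multiplicative, and it comes from Lemma~\ref{lem:halving}.

Let $T$ triangulate a simple polygon $P$, and let $\lambda=3\cdot2^k$. The \emph{dual tree} of $T$ has a node for each triangle, with two nodes adjacent if the triangles share a side. For a triangle $\Delta$ of $T$, let $B(\Delta)$ be the union of the triangles at distance at most $\lambda$ from $\Delta$ in this tree.

\begin{lemma}\label{lem:balls}
Let $\dist(T,\hat T)\le k$ and let $\Delta$ be a triangle of $T$. At most $\lambda$ triangles of $\hat T$ overlap $\Delta$, and all of them are contained in $B(\Delta)$.
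\end{lemma}

\begin{proof}
By Lemma~\ref{lem:halving}, each edge of either triangulation crosses fewer than $2^k$ edges of the other. An edge that meets the interior of a triangle crosses one of its sides. Hence each triangle of either triangulation is cut into at most $\lambda$ pieces by the other. Moreover, the triangles of $T$ that overlap a given triangle contained in $P$ form a connected part of the dual tree.
\end{proof}

The next lemma shows that being one round apart is a local condition.

\begin{lemma}\label{lem:local}
Two triangulations $T_1,T_2$ of $P$ satisfy $\dist(T_1,T_2)\le1$ if and only if every triangle of $T_1$ shares a side with every triangle of $T_2$ that it overlaps.
\end{lemma}

\begin{proof}
The condition clearly holds after a round. Assume now that it holds, and let $wxy$ be a triangle of $T_1$ that is not in $T_2$. It overlaps a triangle of $T_2$, say $wxz$. Neither triangle contains the fourth point, so the four points form a convex quadrilateral with side $wx$. Up to exchanging $w$ and $x$, its diagonals are $wy$ and $xz$. The second triangle of $T_1$ at $wy$ overlaps $wxz$, so it has two corners in $\{w,x,z\}$ and must be $wyz$. Symmetrically, $xyz$ is a triangle of $T_2$. So $T_1$ and $T_2$ differ on this quadrilateral by a flip. Either triangle of $T_1$ in the quadrilateral determines it, as the union of the triangles of $T_2$ that it overlaps. Hence distinct such quadrilaterals share no triangle, and their flips form a round.
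\end{proof}

\begin{theorem}\label{thm:fpt}
On simple polygons, \PFD{} can be solved with $2^{\Ocal(k4^k)}\cdot n$ arithmetic operations.
\end{theorem}

\begin{proof}
A \emph{candidate} for a triangle $\Delta$ of $T$ is a triangle that overlaps $\Delta$, is contained in $B(\Delta)$, and has its corners at vertices of $B(\Delta)$. A \emph{profile} of $\Delta$ is a sequence $(F_0,\dots,F_k)$ of sets of at most $\lambda$ candidates each, such that
\begin{itemize}
\item for each $t$, the intersections of the triangles of $F_t$ with $\Delta$ tile $\Delta$;
\item $F_0=\{\Delta\}$, and $F_k$ consists of triangles of $T'$;
\item for each $t\ge1$, overlapping triangles of $F_{t-1}$ and $F_t$ share a side.
\end{itemize}
Profiles $(F_t)$ and $(F'_t)$ of adjacent triangles $\Delta$ and $\Delta'$ are \emph{compatible} if, for all $t$, a triangle that overlaps both $\Delta$ and $\Delta'$ lies in $F_t$ exactly when it lies in $F'_t$.

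By Lemmas~\ref{lem:balls} and~\ref{lem:local}, a sequence of $k$ rounds from $T$ to $T'$ gives a profile for every $\Delta$, and adjacent profiles are compatible. Conversely, suppose that we have such a choice of profiles, and fix $t$. The triangles of $T$ overlapped by a candidate form a subtree. By compatibility, a candidate that lies in one set $F_t$ thus lies in the set $F_t$ of every triangle that it overlaps. It follows that the union of all sets $F_t$ tiles $P$, and so defines a triangulation $T_t$. We have $T_0=T$ and $T_k=T'$, and Lemma~\ref{lem:local} gives $\dist(T_{t-1},T_t)\le1$.

The dual tree has maximum degree three, so $B(\Delta)$ has $2^{\Ocal(\lambda)}$ vertices and $\Delta$ has $2^{\Ocal(k\lambda^2)}$ profiles. They can be listed within the same bound. Here membership in $T'$ is tested in constant time: if the vertices are numbered along $P$, then each is the middle corner of at most one triangle of $T'$. Finally, we process the dual tree from the leaves to a root, keeping a profile when it is compatible with some kept profile of each child. The answer is positive if and only if a profile of the root is kept.
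\end{proof}

\section{Negative results on general point sets}\label{sec:points}

Section~\ref{sec:constant} shows that Theorem~\ref{thm:fpt} is unlikely to extend to point sets, and Section~\ref{sec:happy} deals with happy edges.

\subsection{Hardness for a constant number of rounds}\label{sec:constant}

In Section~\ref{sec:wrap}, the value of $k$ had to grow because the hubs and the exterior were large. In the plane we can use hubs with at most three members and retriangulate the exterior in pieces of constant size.

\begin{theorem}\label{thm:points}
There is a constant $k_0$ such that, for every fixed $k\ge k_0$, it is \NP-complete to decide whether two triangulations of a point set are at parallel flip distance at most $k$. In particular, it is \NP-hard to approximate the distance within any factor smaller than $1+1/k_0$.
\end{theorem}

\begin{proof}
Membership in \NP{} is clear. Satisfiability is \NP-complete for CNF formulas whose variable--clause incidence graph $G$ is planar and has maximum degree three~\cite{MP93,DDD16}. We may assume that there are no unit clauses and that each variable occurs with both signs.

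Subdivide each edge of $G$ four times. The resulting graph is bipartite. Its vertices are the hubs, its two sides are $\Acal$ and $\Bcal$, and its edges are the sites. A variable has two groups, formed by its positive and by its negative occurrences. All other groups are singletons. As degrees are at most three, the cyclic order around a vertex in any plane drawing can be cut so that the groups are intervals.

\begin{claim}\label{claim:sat}
The formula is satisfiable if and only if this hub system has a valid timing.
\end{claim}

\begin{cproof}
Direct each late site towards its hub in $\Acal$, and each early site towards its hub in $\Bcal$. A timing is valid exactly when every hub has a group consisting of incoming edges. Given a satisfying assignment, direct the paths of true literals towards their clauses, and the other paths towards their variables. This is valid. Conversely, take a valid orientation. For each variable, choose a group of incoming edges and make the corresponding literal false. Each clause has an incoming edge. Since each subdivision vertex also has one, the whole path of that edge is directed away from its variable. So the corresponding literal is true.
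\end{cproof}

Let $h=4$, so that $r$ is an absolute constant. We build a layout in three steps, each on a much smaller scale than the previous one.

\emph{Step 1: touching polygons.} Take a plane straight-line drawing of $G$ on a grid of polynomial size~\cite{FPP90}, and a small circle around each vertex. Inscribe in this circle a convex polygon with one corner on each incident edge, one \emph{hub corner}, and one corner for each spare vertex, in the cyclic order required by (L1). Replace the part of each edge between the two circles with a nearby simple path of four segments. Its first and last segments are short and tangent to the circles, and no two consecutive segments are collinear. Thicken each segment into a thin triangle by adding a hub corner close to its midpoint.

Every hub now has a convex polygon. These polygons are disjoint, except that for each site the polygons of its two hubs share one corner. At this \emph{site corner} there is a line that has both polygons strictly on the same side, apart from the corner itself. Indeed, their two angles together span less than $\pi$. For two thin triangles this holds because their segments are not collinear. At a circle it holds because the thin triangle follows one tangent direction, while the inscribed polygon makes a positive angle with the opposite one.

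\emph{Step 2: guards.} Draw a smaller circle around each site corner. It meets four sides of the polygons. Move each of the four intersection points slightly out of its polygon, perpendicularly to the side, using the same distance everywhere. We call the new points \emph{guards}, and we add each as a corner of its polygon. The polygons remain strictly convex and keep the properties from Step~1. Cutting off each site corner of a polygon along the segment between its two guards leaves the \emph{core} of the hub. A site corner and its four guards are in convex position, since the guards lie almost on a circle centered at the corner and span an angle less than $\pi$. Their convex hull is the \emph{cell} of the site. Cores and cells have disjoint interiors, and each cell shares one side with each of its two cores.

\emph{Step 3: inserting the paths.} Replace each site corner with the site path. We put it on a tiny parabolic arc that is tangent at the corner to the line from Step~1 and bends towards the polygons. Both polygons and the cell stay strictly convex. Replace each hub corner with the hub path in the same way, in the direction required by (L1).

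Let $V$ consist of all gadget vertices and all guards. The conditions above are stable under small perturbations, and each of the constantly many scales can be taken inverse polynomial in the size of the formula. So $V$ can be computed in polynomial time, with rational coordinates and no three points collinear.

The polygon $P_H$ arises from the polygon of $H$ by omitting the guards, which gives (L1). Hubs of the same partition share no site, and the chamber of a hub is a tiny region at its hub corner, which gives (L2). For (L3), let $K$ be the cell of the site. The two links leave it through the two sides that it shares with cores, so one of the two directions of the site path gives the required cyclic order. Thus $V$ is a layout.

For a hub $H$, let $D_H$ be the union of its core and the cells of its members. It is a simple polygon that contains $P_H$ and has no point of $V$ in its interior. The polygons $D_H$ of one partition are disjoint. Fix a triangulation $M$ of the exterior that contains all sides of cores and cells lying in the exterior. We choose an admissible pair $(T,T')$ such that, in the exterior, $T$ agrees with $M$ outside the polygons $D_H$ with $H\in\Acal$, and $T'$ agrees with $M$ outside those with $H\in\Bcal$.

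If $\dist(T,T')\le k$, the formula is satisfiable by Corollary~\ref{cor:sound} and Claim~\ref{claim:sat}. Conversely, suppose that it is satisfiable, and take $U,U'$ from Lemma~\ref{lem:complete}. Removing the chambers from $D_H$ leaves a simple polygon with $\Ocal(2^r)$ corners, a number that depends neither on $k$ nor on the formula. Any two triangulations of a simple polygon with $j$ corners are connected by $\Ocal(j^2)$ flips~\cite{HNU99}. Hence there is an absolute constant $\kappa\ge1$ such that $\kappa$ rounds transform $U$ into $M$, working in all $D_H$ with $H\in\Acal$ at once. Another $\kappa$ rounds transform $M$ into $U'$. By Lemma~\ref{lem:complete}, we have $\dist(T,T')\le k$ whenever $k\ge k_0:=2r+2+2\kappa$.
\end{proof}

\subsection{Ruling out the happy edge property}\label{sec:happy}

Our example is a double chain~\cite{HNU99} with an extra point at each end. For single flips, Lubiw and Pathak~\cite{LP15} and Pilz~\cite{Pil14} use such an extra point to save flips. Here it allows the two chains to be processed at the same time.

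\begin{theorem}\label{thm:happy}
For every $g\ge3$ there are triangulations $T,T'$ of a set of $4g+4$ points such that $\dist(T,T')\le3g+2$, while every sequence from $T$ to $T'$ that keeps all happy edges has at least $4g$ rounds.
\end{theorem}

\begin{proof}
Let $m=2g+1$ and let $\varepsilon>0$ be small. The points are $x=(0,0)$, $z=(m+1,0)$, and
\[
u_i=\big(i,\ 1+\varepsilon(i-g-1)^2\big),\qquad \ell_i=\big(i,\ -1-\varepsilon(i-g-1)^2\big)\qquad(1\le i\le m).
\]
Both triangulations contain the cycle $xu_1\dots u_mz\ell_m\dots\ell_1$, the edge $u_m\ell_m$, and the same triangulations of the convex hulls of the two chains. In addition, $T$ contains $u_i\ell_i$ and $u_{i+1}\ell_i$ for all $i<m$, and $T'$ contains $xu_i$ and $x\ell_i$ for all $i$.

A sequence that keeps the happy edges takes place in the polygon $xu_1\dots u_m\ell_m\dots\ell_1$. No diagonal of this polygon joins two vertices of the same chain. So, at any time, the side opposite to $x$ lies on the boundary for all triangles at $x$ but at most one, namely the triangle that meets both chains. The degree of $x$ therefore grows by at most one per round. It has to grow from $2$ to $2m$, which takes $4g$ rounds.

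For the shorter sequence, order the $4g+1$ edges of $T$ between the two chains from left to right. For $t=1,\dots,2g$, flip in round $t$ the $t$-th edge from the left and the $t$-th edge from the right. These become edges at $x$ and at $z$, respectively. Next, flip the middle edge $u_{g+1}\ell_{g+1}$ into $xz$. Then, for $i=g+1,\dots,2g$, use one round to flip both $zu_i$ into $xu_{i+1}$ and $z\ell_i$ into $x\ell_{i+1}$; these two flips lie on opposite sides of $xz$. Finally, flip $xz$ into $u_m\ell_m$. All quadrilaterals involved are strictly convex for $\varepsilon=0$, and hence for small $\varepsilon$. We reach $T'$ after $2g+1+g+1=3g+2$ rounds.
\end{proof}

For $g=3$ we obtain $16$ points on which $11$ rounds suffice, whereas keeping the happy edges costs at least $12$.

\section{Further research}\label{sec:further}

On convex polygons, our reduction only separates $k$ rounds from $k+1$, with $k$ logarithmic in $n$. It leaves open whether the distance can be approximated within an additive constant, or at least within a factor $1+\varepsilon$ for every $\varepsilon>0$.

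On point sets, we made no attempt to optimize the constant $k_0$ of Theorem~\ref{thm:points}, and it would be interesting to find the least number of rounds for which the problem is hard. We also do not know whether a constant-factor approximation exists. A related question concerns Theorem~\ref{thm:happy}, where keeping the happy edges costs a factor of at least $4/3-o(1)$. Can this factor be arbitrarily large?

\end{document}
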